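\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\KK}{{\mathbb K}^{\rm red}}
\newcommand{\LR}{{\mathcal L}}
\newcommand{\CR}{{\mathcal C}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\SR}{{\mathcal S}}
\newcommand{\XR}{{\mathcal X}}
\newcommand{\A}{{\mathsf A}}
\newcommand{\Id}{{\mathbf 1}}
\newcommand{\I}{{\rm i}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Dt}{\Delta}
\newcommand{\al}{\alpha}
\newenvironment{pf}[1][Proof]{\medskip\noindent{\it #1:\/} }{\hfill\rule{1.1ex}{1.1ex}\medbreak}
\newenvironment{remark}{\medskip\noindent{\it Remark:\/} }{\medbreak}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Hexagons with Cuts, discrete Splines\\ and the Kernel of the red Dots}
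\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Adler, Johansson and van Moerbeke found the correlation kernel for uniformly random lozenge tilings of a hexagon with cuts in two opposite edges. It involves at most $r+3$ contour integrations, where the integer $r$ can stay bounded while the polygon and the cuts grow. We give a short, self-contained proof of their formula, for any number of cuts. Up to an explicit term, a column of the inverse Kasteleyn matrix is the difference table of a single function on $\BZ$, which consists of two polynomial pieces and has prescribed values in the upper cuts. The two multiple integrals in the kernel supply these pieces.
\end{abstract}

\section{Introduction and main results}

This paper gives an elementary proof of the formula of Adler, Johansson and van Moerbeke \cite[Theorem 1.1]{AJvM1} for random lozenge tilings of a hexagon with cuts in its upper and lower edges. That formula is the source of the discrete tacnode kernel \cite{AJvM2} and, through it, of the transversal cusp-Airy kernel \cite{AvM}.

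By the work of Kasteleyn \cite{Kast} and Kenyon \cite{Ken}, the tiles of a simply connected region form a determinantal process; the difficulty is to compute its kernel. For the hexagon, Johansson \cite{Jo05} did so with Hahn polynomials. For cuts in one edge, Petrov \cite{Petrov} obtained a double integral by means of a $q$-deformation, and Duse and Metcalfe \cite{DM} reached the same kernel by a more elementary route; see also \cite[Section 5]{Jo16}. Hexagons with other parts removed have recently been treated through Riemann--Hilbert problems by Charlier and Claeys \cite{CC} and by Claeys and Gideonse \cite{CG}.

For cuts in both edges, the only derivation of the formula known to us is the original one. It $q$-deforms the measure, adapts the Eynard--Mehta theorem, inverts a skew-Schur matrix and lets $q\to1$ with the help of a $q$-hypergeometric limit. The outcome is a $(d+2)$-fold integral, where $d$ is the total size of the lower cuts. This intermediate form is identified with the inverse Kasteleyn matrix in \cite{AJvM2}, and two further transformations are needed to turn it into the final one. Here we go straight to the final formula, by recognizing it as the solution of an interpolation problem in one variable. Only determinant expansions and the residue theorem are used.

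\medbreak
{\bf The multi-cut model.} We keep the coordinates $(n,x)$ of \cite{AJvM1}, with $n$ vertical. Given positive integers $N,d,a$, consider the trapezoid
$$
\widetilde{\bf P}=\{(n,x):\ 0\le n\le N,\ \ -d-n-\tfrac12\le x\le a-\tfrac12\}.
$$
The lines $n\in\BZ$, $x\in\BZ+\frac12$ and $n+x\in\BZ+\frac12$ divide it into unit triangles. A tile is a union of two unit triangles with a common side. It is {\bf red}, {\bf blue} or {\bf green} according as that side is horizontal, oblique or vertical, and it carries a dot of its color at its center. Thus the red dots sit at integer points.

The polygon ${\bf P}$ is obtained from $\widetilde{\bf P}$ by removing non-overlapping lattice triangles, the {\bf cuts}, with bases on the lower or the upper side. We count among the cuts the two upper corners, whose removal makes $\widetilde{\bf P}$ a hexagon. The integer points in the bases of the cuts are
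$$
y_1>\dots>y_d\ \mbox{ on the line }n=0,\qquad
\XR=\{x_1>\dots>x_{d+N}\}\ \mbox{ on the line }n=N.
$$
We suppose that ${\bf P}$ can be tiled, and we give all tilings the same probability. As in \cite{AJvM1}, assume $y_1-y_d\le N-1$ and split $\XR$ into
$$
\LR=\{x_j\le y_1-N\},\qquad \CR=\{y_1-N<x_j<y_d\},\qquad \RR=\{x_j\ge y_d\}.
$$
The integer $r:=|\LR|-d$ is taken to be positive in \cite{AJvM1}; we allow $r\ge0$. The sets $\CR$ and $\RR$ enter only through their union
$$
\BB:=\CR\cup\RR,\qquad |\BB|=N-r .
$$

{\bf The ingredients of the kernel.} Write $(z)_k=z(z+1)\cdots(z+k-1)$ and $\Dt(u)=\prod_{i<j}(u_i-u_j)$, and put $Q_S(z)=\prod_{s\in S}(z-s)$ for any finite set $S$. Define
$$
p_\beta(z)=\frac{(z-y_\beta+1)_{N-1}}{(N-1)!}\quad(1\le\beta\le d),\qquad
P(z)=\prod_{y_1-N<k<y_d}(z-k),
$$
$$
h(z)=\frac{Q_\BB(z)}{P(z)Q_\LR(z)} .
$$
The roots of $p_\beta$ are the integers strictly between $y_\beta-N$ and $y_\beta$. Hence $P$ divides every $p_\beta$, and the identity
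\begin{equation}\label{E}
\det\bigl(p_\beta(u_\al)\bigr)_{1\le\al,\beta\le d}=E(u_1,\dots,u_d)\,\Dt(u)\prod_{\al=1}^dP(u_\al)
\end{equation}
defines a symmetric polynomial\footnote{This is the polynomial $E_g^{({\bf y}_{\rm cut})}$ of \cite{AJvM1}, times a non-zero constant which cancels in (\ref{K}). With a single lower cut, $E$ is constant. Our $h$ is the same as in \cite{AJvM1}, where the common factor $Q_\CR$ of $Q_\BB=Q_\CR Q_\RR$ and $P$ has been cancelled.} $E$. Write $E$ as a polynomial in the power sums $t_1,\dots,t_d$ of its variables. The substitutions
$$
t_k\mapsto\sum_{\ell\in\LR}\ell^k-\sum_{\al=1}^ru_\al^k
\qquad\mbox{and}\qquad
t_k\mapsto z^k+\sum_{\ell\in\LR}\ell^k-\sum_{\al=1}^{r+1}u_\al^k
$$
give polynomials $\widetilde E(u_1,\dots,u_r)$ and $\widetilde E(z;u_1,\dots,u_{r+1})$. All we need to know about them is that, for subsets $J,I\subset\LR$ with $|J|=r$ and $|I|=r+1$,
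\begin{equation}\label{Etilde}
\widetilde E(J)=E(J^c),\qquad \widetilde E(z;I)=E(z,I^c),
\end{equation}
where complements are always taken in $\LR$.

A contour $\Ga(S)$ winds once counterclockwise around the poles of the integrand that belong to $S$, and around no other pole. For $v,z\notin\LR$, set
\begin{equation}\label{Om}
\begin{aligned}
\Om_r^+(v,z)&=\Bigl(\prod_{\al=1}^r\oint_{\Ga(\LR)}\frac{du_\al\,h(u_\al)}{2\pi\I}\,\frac{z-u_\al}{v-u_\al}\Bigr)\Dt(u)^2\,\widetilde E(u),\\
\Om_{r+1}^-(v,z)&=\Bigl(\prod_{\al=1}^{r+1}\oint_{\Ga(\LR)}\frac{du_\al\,h(u_\al)}{2\pi\I\,(z-u_\al)(v-u_\al)}\Bigr)\Dt(u)^2\,\widetilde E(z;u).
\end{aligned}
\end{equation}
These are rational functions of $v$ and $z$, and it is as such that they are inserted in the kernel. The value $\Om_r^+(v,v)$ does not depend on $v$ and is denoted by $\Om_r^+(0,0)$. For $r=0$, the function $\Om_0^+$ is the constant $E(\LR)$.

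\begin{theorem}[Adler--Johansson--van Moerbeke]\label{main}
We have $\Om_r^+(0,0)\ne0$, and for distinct integer points $s_1,\dots,s_k$ of ${\bf P}$,
\begin{equation}\label{corr}
\BP(\mbox{there are red dots at }s_1,\dots,s_k)=\det\bigl(\KK(s_i;s_j)\bigr)_{1\le i,j\le k},
\end{equation}
where\footnote{For $m=N$ the kernel is $0$, in accordance with $1/(-1)!=0$.}
\begin{equation}\label{K}
\begin{aligned}
\KK(m,x;n,y)={}&-\frac{(y-x+1)_{n-m-1}}{(n-m-1)!}\Id_{n>m}\Id_{y\ge x}\\
&+\frac{(N-n)!}{(N-m-1)!}\oint_{\Ga(x+{\mathbb N})}\frac{dv\,(v-x+1)_{N-m-1}}{2\pi\I\,Q_\RR(v)Q_\CR(v)}\\
&\quad\times\biggl(\oint_{\Ga_\infty}\frac{dz\,Q_\RR(z)Q_\CR(z)}{2\pi\I\,(z-v)(z-y)_{N-n+1}}\,\frac{\Om_r^+(v,z)}{\Om_r^+(0,0)}\\
&\qquad\quad+\frac1{r+1}\oint_{\Ga_\tau}\frac{dz\,P(z)Q_\LR(z)}{2\pi\I\,(z-y)_{N-n+1}}\,\frac{\Om_{r+1}^-(v,z)}{\Om_r^+(0,0)}\biggr).
\end{aligned}
\end{equation}
Here $x+{\mathbb N}=\{x,x+1,\dots\}$, and $\Ga_\infty$ surrounds all poles of the $z$-integrand. With $\tau=y+n-y_1-1$, the contour $\Ga_\tau$ is $\Ga(y+n-N,\dots,\min(y_1-N,y))$ if $\tau<0$, and is empty otherwise.
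\end{theorem}

The same proof yields the kernel of the blue dots, which was announced in \cite[Theorem 1.2]{AJvM1} and established in \cite{AJvM2}. Its scaling limit, also established in \cite{AJvM2}, is not considered here.

\begin{corollary}\label{blue}
The blue dots, which lie at points $(m,x)\in(\BZ+\frac12)\times\BZ$, form a determinantal process with kernel $-\KK(m-\frac12,x;m'+\frac12,x')$.
\end{corollary}

Several of our tools are borrowed. Proposition \ref{Kast} is the Kasteleyn--Kenyon theorem \cite{Kast,Ken} for our region; its proof is included because it is short. Testing an explicit kernel against the Kasteleyn matrix was done in \cite[Section 6]{Petrov} and in \cite{AJvM2}. The factorization (\ref{E}) and the passage from a subset of $\LR$ to its complement come from \cite{AJvM1}. Discrete splines go back to Mangasarian and Schumaker \cite{MS}, and a link between splines and Gelfand--Tsetlin patterns appears in the work of Olshanski \cite{Ol}. The contribution of this paper is the reduction of Theorem \ref{main} to interpolation by a spline with two pieces, together with the direct solution of that problem.

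\medbreak
\noindent{\bf Outline.} Section 2 expresses the correlations through the inverse of a difference operator $\A$. Section 3 reduces the inversion of $\A$ to an interpolation problem. Section 4 solves this problem for the data $1/(v-x_j)$. Section 5 integrates over $v$ and takes differences, which gives (\ref{K}).

\section{Nonintersecting paths and the Kasteleyn matrix}

Instead of removing the cuts from $\widetilde{\bf P}$, remove only the unit triangles whose horizontal sides are centered at the points $(0,y_\beta)$ and $(N,x_j)$. A unit triangle wedged between two removed or already covered triangles of its row must belong to a red tile. Row by row, this forces the rest of each cut to be filled with red tiles. So the tilings of the new region are just those of ${\bf P}$, and we work with the new region.

Call {\bf sites} the integer points of $\widetilde{\bf P}$ other than the $(0,y_\beta)$ and the $(N,x_j)$, and let $\SR_n$ be the set of sites at level $n$. Note that $|\SR_0|=|\SR_N|=a$. Each unit triangle has a site at the middle of its horizontal side. A tile is therefore a pair $(s,t)$, made of the triangle above a site $s\in\SR_0\cup\dots\cup\SR_{N-1}$ and the triangle below a site $t\in\SR_1\cup\dots\cup\SR_N$. Let $\A$ be the square matrix with these rows $s$ and columns $t$ given, for $s=(n,y)$, by
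$$
\A(s,t)=\left\{\begin{array}{rll}
1&\mbox{if }t=(n,y)&\mbox{(red tile)},\\
-1&\mbox{if }t=(n+1,y)&\mbox{(blue tile)},\\
1&\mbox{if }t=(n+1,y-1)&\mbox{(green tile)},\\
0&\mbox{otherwise.}&
\end{array}\right.
$$

\begin{proposition}\label{Kast}
The matrix $\A$ is invertible, and the probability that the distinct tiles $(s_1,t_1),\dots,(s_k,t_k)$ all occur is
\begin{equation}\label{tiles}
\Bigl(\prod_{i=1}^k\A(s_i,t_i)\Bigr)\det\bigl(\A^{-1}(t_i,s_j)\bigr)_{1\le i,j\le k}.
\end{equation}
\end{proposition}

\begin{pf}
Tilings are the bijections $\sigma$ from rows to columns with all $\A(s,\sigma(s))\neq0$, so they index the non-zero terms of $\det\A$. The fixed points of $\sigma$ are the red dots. Following $\sigma$ through the other sites, we get $a$ disjoint paths from $\SR_0$ to $\SR_N$. Each step changes the abscissa by $0$ (blue) or $-1$ (green), so the paths keep their order.

Identify $\SR_N$ with $\SR_0$ in increasing order. Every $\sigma$ then becomes a product of $a$ disjoint $N$-cycles, so its sign does not depend on the tiling. Neither does the number of green tiles, which is the total leftward displacement of the paths, nor the number of blue tiles, since these two numbers add up to $aN$. Hence all non-zero terms of $\det\A$ are equal, and $\det\A\ne0$.

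Now multiply the entries $\A(s_i,t_i)$ by $1+\lambda_i$, and call the new matrix $\A_\lambda$. By the above and the identity $\det(1+XY)=\det(1+YX)$,
$$
{\mathbb E}\prod_{i=1}^k\bigl(1+\lambda_i\Id_{(s_i,t_i)\ {\rm occurs}}\bigr)=\frac{\det\A_\lambda}{\det\A}
=\det\bigl(\delta_{ij}+\lambda_i\A(s_i,t_i)\A^{-1}(t_i,s_j)\bigr)_{i,j}.
$$
The coefficient of $\lambda_1\cdots\lambda_k$ gives (\ref{tiles}).
\end{pf}

\section{From the Kasteleyn matrix to an interpolation problem}

Let $\nabla F(y)=F(y)-F(y-1)$, and for $k\ge1$ and $y\in\BZ$ put
$$
\phi_k(y)=\frac{(y+1)_{k-1}}{(k-1)!}\Id_{y\ge0}.
$$
Then $\nabla\phi_1(y)=\Id_{y=0}$, and $\nabla\phi_{k+1}=\phi_k$ by Pascal's rule. By a {\bf spline} we mean a function on $\BZ$ of the form
\begin{equation}\label{spline}
F(y)=U(y)+W(y)\Id_{y\le y_1-N},\qquad W=\sum_{\beta=1}^dc_\beta p_\beta,
\end{equation}
where $U$ is a polynomial of degree $<N$ and the $c_\beta$ are constants. We have $y_1-N<y_\beta$, and $p_\beta$ vanishes at the integers strictly between these two numbers. Therefore $p_\beta(y)\Id_{y\le y_1-N}=p_\beta(y)-\phi_N(y-y_\beta)$. Since $\nabla^N$ annihilates polynomials of degree $<N$, it follows that
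\begin{equation}\label{knots}
\nabla^NF(y)=-\sum_{\beta=1}^dc_\beta\Id_{y=y_\beta}.
\end{equation}

\begin{proposition}\label{reduce}
Let $F$ be a spline, as in (\ref{spline}).

\noindent{\rm(i)} If $F$ vanishes on $\XR$, then $U=0$ and $c_1=\dots=c_d=0$.

\noindent{\rm(ii)} If $(m,x)$ is a site with $m<N$, and $F(x_j)=\phi_{N-m}(x_j-x)$ for all $j$, then
\begin{equation}\label{f}
f(n,y):=-\phi_{n-m}(y-x)\Id_{n>m}+\nabla^{N-n}F(y)
\end{equation}
vanishes on $\SR_0$ and equals $\A^{-1}\bigl((n,y),(m,x)\bigr)$ at all other sites $(n,y)$.
\end{proposition}

\begin{pf}
Suppose a function $f$ on $\{0,\dots,N\}\times\BZ$ vanishes on $\SR_0$ and at the points $(N,x_j)$. Applying $\A$ to its restriction to $\SR_1\cup\dots\cup\SR_N$, we get in every row $(n,y)$
\begin{equation}\label{Af}
(\A f)(n,y)=f(n,y)-\nabla f(n+1,y),
\end{equation}
with $\nabla$ acting on $y$. Indeed, the three points on the right lie in $\widetilde{\bf P}$, and $f$ vanishes at those which are not columns of $\A$.

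(i) Take $f(n,y)=\nabla^{N-n}F(y)$. It vanishes on $\SR_0$ by (\ref{knots}) and at the $(N,x_j)$ by hypothesis, so (\ref{Af}) gives $\A f=0$. As $\A$ is invertible, $f=0$ on $\SR_N$. Thus $F$ vanishes on all of $\{-d-N,\dots,a-1\}$. This set contains $y_\beta-N,\dots,y_\beta$, whence $c_\beta=-\nabla^NF(y_\beta)=0$. Then $U$ has more than $N$ roots, and so $U=0$.

(ii) For the same two reasons, (\ref{f}) vanishes on $\SR_0$ and at the $(N,x_j)$. In (\ref{Af}) the terms containing $F$ cancel. The terms containing $\phi$ are absent for $n<m$, cancel for $n>m$, and give $\nabla\phi_1(y-x)$ for $n=m$. Hence $(\A f)(n,y)=\Id_{(n,y)=(m,x)}$.
\end{pf}

\section{Solving the interpolation problem with $\Om^+_r$ and $\Om^-_{r+1}$}

We first write the integrals (\ref{Om}) as sums of residues. The polynomial $P$ has no root in $\LR$, so the poles of $h$ in $\LR$ are simple. The factor $\Dt(u)^2$ removes the terms in which two variables sit at the same pole. For $J\subset\LR$, put
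\begin{equation}\label{omega}
\omega(J)=\Dt(J)^2\prod_{u\in J}\frac{Q_\BB(u)}{P(u)Q_\LR'(u)} .
\end{equation}
Then, by (\ref{Etilde}), with sums over subsets of $\LR$,
\begin{align}
\Om_r^+(v,z)&=r!\sum_{|J|=r}\omega(J)\,E(J^c)\,\frac{Q_J(z)}{Q_J(v)},\label{plus}\\
\frac{Q_\LR(z)}{r+1}\,\Om_{r+1}^-(v,z)&=r!\sum_{|I|=r+1}\omega(I)\,E(z,I^c)\,\frac{Q_{I^c}(z)}{Q_I(v)}.\label{minus}
\end{align}
We abbreviate $\Om:=\Om_r^+(0,0)=r!\sum_{|J|=r}\omega(J)E(J^c)$.

\begin{proposition}\label{Cauchy}
For complex $v\notin\XR$, set
$$
U_v(z)=\frac1{z-v}\left(\frac{Q_\BB(z)\,\Om_r^+(v,z)}{Q_\BB(v)\,\Om}-1\right),\qquad
W_v(z)=\frac{P(z)Q_\LR(z)\,\Om_{r+1}^-(v,z)}{(r+1)\,Q_\BB(v)\,\Om}.
$$
Then $G_v(y):=U_v(y)+W_v(y)\Id_{y\le y_1-N}$ is a spline, whose coefficients are rational in $v$ with no poles outside $\XR$, and
\begin{equation}\label{interp}
G_v(x_j)=\frac1{v-x_j}\qquad\mbox{for }1\le j\le d+N.
\end{equation}
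\end{proposition}

The division by $\Om$ is justified by the following lemma.

\begin{lemma}\label{nonzero}
We have $\Om\ne0$.
\end{lemma}

\begin{pf}
Let $M$ be the square matrix of size $d+r$ with rows
$$
\bigl(p_1(\ell),\dots,p_d(\ell),\ \ell^{r-1}Q_\BB(\ell),\dots,\ell^0Q_\BB(\ell)\bigr),\qquad\ell\in\LR .
$$
A null vector of $M$ consists of constants $c_\beta$ and a polynomial $T$ of degree $<r$ such that $\sum c_\beta p_\beta+TQ_\BB=0$ on $\LR$. The spline (\ref{spline}) with these $c_\beta$ and with $U=TQ_\BB$ vanishes on $\LR$ and on $\BB$. By Proposition \ref{reduce}(i), the null vector is zero. So $\det M\ne0$.

List every subset of $\LR$ in decreasing order. For $|J|=r$, let $\varepsilon_J$ be the sign of the rearrangement of $\LR$ into $(J^c,J)$, and let $R_J=\prod_{s\in J^c,\,u\in J}(s-u)$. With $\kappa=(-1)^{rd+r(r-1)/2}$, we have
$$
\Dt(\LR)=\varepsilon_J\Dt(J^c)\Dt(J)R_J,\qquad \prod_{u\in J}Q'_\LR(u)=\kappa\,\Dt(J)^2R_J .
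$$
Laplace expansion along the first $d$ columns, together with (\ref{E}), now gives
\begin{align*}
\det M&=\sum_{|J|=r}\varepsilon_J\Dt(J^c)\Dt(J)\,E(J^c)\prod_{s\in J^c}P(s)\prod_{u\in J}Q_\BB(u)\\
&=\kappa\,\Dt(\LR)\Bigl(\prod_{\ell\in\LR}P(\ell)\Bigr)\sum_{|J|=r}\omega(J)E(J^c).
\end{align*}
The last sum is $\Om/r!$, which is therefore non-zero.
\end{pf}

\begin{pf}[Proof of Proposition \ref{Cauchy}]
{\bf $G_v$ is a spline.} By (\ref{plus}), $Q_\BB(z)\Om_r^+(v,z)$ is a polynomial in $z$ of degree at most $(N-r)+r=N$, with value $Q_\BB(v)\Om$ at $z=v$. So $U_v$ is a polynomial of degree $<N$.

By (\ref{minus}), $W_v$ is a linear combination of the polynomials $P(z)Q_{I^c}(z)E(z,I^c)$. Multiplied by the non-zero number $\Dt(I^c)\prod_{s\in I^c}P(s)$, such a polynomial becomes the determinant (\ref{E}) at $u=(z,I^c)$. Expanding along the first row shows that it is a linear combination of the $p_\beta(z)$.

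The coefficients of $U_v$ and $W_v$ are polynomials in $v$ divided by $Q_\BB(v)Q_\LR(v)$, so they have no poles outside $\XR$.

\smallskip
\noindent{\bf The values on $\BB$.} For $b\in\BB$ we have $b>y_1-N$ and $Q_\BB(b)=0$. Hence $G_v(b)=U_v(b)=1/(v-b)$.

\smallskip
\noindent{\bf The values on $\LR$.} Put $z=\ell\in\LR$ in the polynomial (\ref{minus}). Because of the factor $Q_{I^c}(\ell)$, only the sets $I=J\cup\{\ell\}$ with $|J|=r$ and $\ell\notin J$ contribute. For these sets,
$$
E(\ell,I^c)=E(J^c),\qquad \Dt(I)^2=\Dt(J)^2Q_J(\ell)^2,\qquad Q'_\LR(\ell)=Q_J(\ell)Q_{I^c}(\ell),
$$
and so (\ref{omega}) gives $\omega(I)P(\ell)Q_{I^c}(\ell)=\omega(J)Q_\BB(\ell)Q_J(\ell)$. Consequently
$$
W_v(\ell)=\frac{r!\,Q_\BB(\ell)}{Q_\BB(v)\,\Om}\sum_{|J|=r,\ \ell\notin J}\frac{\omega(J)E(J^c)Q_J(\ell)}{(v-\ell)Q_J(v)}
=\frac1{v-\ell}\,\frac{Q_\BB(\ell)\,\Om_r^+(v,\ell)}{Q_\BB(v)\,\Om}.
$$
The last step is (\ref{plus}), in which the sets $J\ni\ell$ contribute nothing at $z=\ell$. The right hand side equals $\frac1{v-\ell}-U_v(\ell)$, which proves (\ref{interp}).
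\end{pf}

\begin{remark}
With a single lower cut one can see why an $r$-fold integral appears. The $p_\beta/P$ then span the polynomials of degree $<d$. The conditions (\ref{interp}) on $\BB$ force $1+(z-v)U_v(z)=Q_\BB(z)T(z)$ with $\deg T\le r$. Those on $\LR$ make $T$ orthogonal to all polynomials of degree $<r$, for the weight $h(u)/(v-u)$ on $\Ga(\LR)$. The integral $\Om_r^+(v,z)$ is Heine's classical formula for such an orthogonal polynomial.
\end{remark}

\section{The $\KK$-kernel as a finite difference}

\begin{pf}[Proof of Theorem \ref{main} and Corollary \ref{blue}]
The non-vanishing of $\Om_r^+(0,0)$ is Lemma \ref{nonzero}. Fix a site $(m,x)$ with $m<N$. Take for $\Ga(x+{\mathbb N})$ a contour which surrounds the points $x_j\ge x$ and leaves the other $x_j$ outside, and set
\begin{equation}\label{F}
F(y)=\oint_{\Ga(x+{\mathbb N})}\frac{dv}{2\pi\I}\,\frac{(v-x+1)_{N-m-1}}{(N-m-1)!}\,G_v(y).
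\end{equation}
By Proposition \ref{Cauchy} and Cauchy's formula, $F$ is a spline with $F(x_j)=\phi_{N-m}(x_j-x)$ for all $j$. So Proposition \ref{reduce}(ii) applies, and it remains to compute $\nabla^kF$ for $k=N-n$.

We do this with the classical N\"orlund--Rice integral. The residue of $k!/(z-y)_{k+1}$ at $z=y-i$ is $(-1)^i\binom ki$, for $0\le i\le k$. Among these poles, $\Ga_\tau$ surrounds exactly those which are $\le y_1-N$. Therefore
\begin{equation}\label{Rice}
\begin{aligned}
\nabla^kG_v(y)&=\sum_{i=0}^k(-1)^i\binom kiG_v(y-i)\\
&=k!\oint_{\Ga_\infty}\frac{dz\,U_v(z)}{2\pi\I\,(z-y)_{k+1}}+k!\oint_{\Ga_\tau}\frac{dz\,W_v(z)}{2\pi\I\,(z-y)_{k+1}} .
\end{aligned}
\end{equation}
Choose $\Ga_\infty$ large enough to surround $v$ as well. The term $-1/(z-v)$ of $U_v$ then contributes nothing, since its integrand is $O(z^{-2})$ at infinity. What is left of (\ref{Rice}) is $(N-n)!/Q_\BB(v)$ times the large bracket in (\ref{K}). Inserting this in (\ref{F}), we find that the function (\ref{f}) is exactly $\KK(m,x;n,y)$. By Proposition \ref{reduce}(ii), for all sites $s\notin\SR_N$ and $t$,
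$$
\KK(s;t)=\A^{-1}(t,s)\quad\mbox{if }t\notin\SR_0,\qquad\qquad \KK(s;t)=0\quad\mbox{if }t\in\SR_0 .
$$

A red dot at $s$ is the tile $(s,s)$, and $\A(s,s)=1$. So Proposition \ref{Kast} gives (\ref{corr}) when all the $s_i$ lie at levels $1,\dots,N-1$. If some $s_i$ lies in $\SR_0$ or $\SR_N$, both sides of (\ref{corr}) vanish: no red tile is centered there, and the matrix has a zero column or a zero row. This proves Theorem \ref{main}.

A blue dot at $(m,x)$ is the tile $\bigl((m-\frac12,x),(m+\frac12,x)\bigr)$, whose entry in $\A$ is $-1$. So Proposition \ref{Kast} also gives Corollary \ref{blue}.
\end{pf}

\begin{thebibliography}{99}

\bibitem{AJvM1} M. Adler, K. Johansson and P. van Moerbeke: {\em Tilings of non-convex polygons, skew-Young tableaux and determinantal processes}, Comm. Math. Phys. {\bf 364}, 287--342 (2018). (arXiv:1609.06995)

\bibitem{AJvM2} M. Adler, K. Johansson and P. van Moerbeke: {\em Lozenge tilings of hexagons with cuts and asymptotic fluctuations: a new universality class}, Math. Phys. Anal. Geom. {\bf 21} (2018). (arXiv:1706.01055)

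\bibitem{AvM} M. Adler and P. van Moerbeke: {\em Transversal cusp-Airy versus cusp-Airy for lozenge tilings} (2026). (arXiv:2601.19685)

\bibitem{CC} C. Charlier and T. Claeys: {\em Counting domino and lozenge tilings of reduced domains with Pad\'e-type approximants}, preprint (2026).

\bibitem{CG} T. Claeys and F. Gideonse: {\em Reducing the domain of discrete multi-time determinantal point processes} (2026). (arXiv:2608.28131)

\bibitem{DM} E. Duse and A. Metcalfe: {\em Asymptotic geometry of discrete interlaced patterns: Part I}, Internat. J. Math. {\bf 26}, 1550093 (2015). (arXiv:1412.6653)

\bibitem{Jo05} K. Johansson: {\em Non-intersecting, simple, symmetric random walks and the extended Hahn kernel}, Ann. Inst. Fourier {\bf 55}, 2129--2145 (2005).

\bibitem{Jo16} K. Johansson: {\em Edge fluctuations of limit shapes}, Harvard lectures (2016). (arXiv:1704.06035)

\bibitem{Kast} P. W. Kasteleyn: {\em Graph theory and crystal physics}, in: Graph Theory and Theoretical Physics, 43--110, Academic Press, London (1967).

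\bibitem{Ken} R. Kenyon: {\em Local statistics of lattice dimers}, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 33}, 591--618 (1997).

\bibitem{MS} O. L. Mangasarian and L. L. Schumaker: {\em Discrete splines via mathematical programming}, SIAM J. Control {\bf 9}, 174--183 (1971).

\bibitem{Ol} G. Olshanski: {\em Projections of orbital measures, Gelfand--Tsetlin polytopes, and splines}, J. Lie Theory {\bf 23}, 1011--1022 (2013).

\bibitem{Petrov} L. Petrov: {\em Asymptotics of random lozenge tilings via Gelfand--Tsetlin schemes}, Probab. Theory Related Fields {\bf 160}, 429--487 (2014). (arXiv:1202.3901)

\end{thebibliography}
\end{document}
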